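\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathsf T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Dynamical Dirac system with a measure potential]
{Inverse problem for the dynamical Dirac system with a measure potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system $iu_t+Ju_x+Vu=0$ on $0<x<T$, controlled from
$x=0$, where the entries of the real symmetric zero-trace potential
$V$ are arbitrary finite measures. Its response is $f\mapsto if+r*f$
with a finite measure $r$ on $(0,2T)$.

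We find necessary and sufficient conditions on $r$: the connecting
operator must be positive definite in $L_2$, and its blocks must be
invertible in $L_1$. The correspondence $V\leftrightarrow r$ is
one-to-one and locally bi-Lipschitz in total variation.

Positivity alone, which is the known criterion for smooth and for
summable potentials, remains sufficient for a class of measures that
includes all those without a singular continuous part. In general it
is not sufficient. Every $r$ of total variation at most $1$ is a
response, but for each $\eps>0$ there is an $r$ of total variation
$1+\eps$ which is not, although its connecting operator is within
$\eps$ of the free one.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsubsection*{Motivation}
Belishev and Mikhailov \cite[Theorem 2]{BM} proved by the boundary
control method that a function $r\in C^1[0,2T]$ is the response of a
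Dirac system with a $C^1$ potential exactly when a certain operator
built from $r$, the connecting operator, is positive definite. They
expected this to extend to rougher potentials. Media with interfaces
require potentials that are not functions at all. For instance, the
acoustic system with impedance $Z$ is a Dirac system whose potential
is $-\frac12\,d\log Z$, and each jump of $Z$ produces an atom.

For potentials that are functions, the problem belongs to Krein's
theory of accelerants; see \cite{Den} for that theory and \cite{Sakh}
for the passage between dynamical and spectral data. The widest class
of functions for which we know a complete answer is $L_1$. Mykytyuk
and Puyda \cite{MP1,MP2} proved that $L_p$ accelerants and $L_p$
potentials, $1\le p<\infty$, are in locally bi-Lipschitz
correspondence, also for matrix and non-self-adjoint systems. Their
proof rests on the factorization of compact perturbations of the
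identity.

The closest work on measure potentials is that of Zeng \cite{Zeng}.
He develops their direct spectral theory and shows that their
de~Branges spaces are Paley--Wiener spaces as sets; his inverse
theorems concern summable data. Discontinuous impedances were studied
by Andersson \cite{And} for eigenvalue data and by Gibson \cite{Gib}
for finitely many layers. Bessonov and Romanov \cite{BR} and Makarov
and Poltoratski \cite{MaPo} recover a canonical system from a bounded
invertible truncated Toeplitz operator. The description of the
coefficients obtained in this way is posed as an open problem in
\cite{BR}. To our knowledge, the data of measure potentials have not
been characterized. We characterize them here and show that the
classical criterion has to be changed.

\subsubsection*{Content and results}
{\bf Forward problem.}\,\,\,Let
$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and
$V=\begin{pmatrix}p&q\\q&-p\end{pmatrix}$, where $p,q$ are real finite
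measures on $(0,T)$. We call such a $V$ a {\it measure potential}. The
problem
\begin{align}
\label{D1} & iu_t+Ju_x+Vu=0, && 0<x<T,\quad t<2T-x,\\
\label{D2} & u\big|_{t<x}=0,\\
\label{D3} & u_1\big|_{x=0}=f, && 0\le t<2T
\end{align}
is uniquely solvable, and $u_2(0,\cdot)=if+r*f$ with a finite complex
measure $r$ on $(0,2T)$, the {\it response} of $V$
(Theorem \ref{ThF}).
\smallskip

\noindent{\bf Dynamical system.}\,\,\,For any finite measure $r$ on
$(0,2T)$ put $h=-ir$ and $\tilde h(E)=\overline{h(-E)}$. For
$0<s\le 2T$ define
\begin{equation}\label{defC}
(C_sf)(t)=2f(t)+\big((h+\tilde h)*f\big)(t),\qquad 0<t<s,
\end{equation}
on functions $f$ vanishing outside $(0,s)$. Up to a change of
variable, $C_{2T}$ is the connecting operator of \cite{BM}, and the
$C_s$ are its blocks. If $r$ is a response, they have explicit
inverses, bounded in both $L_1$ and $L_2$ (Lemma \ref{Linv}).
\smallskip

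\noindent{\bf Inverse problem.}\,\,\,The inverse problem (IP) is to
find $V$ from $r$. Our main result (Theorem \ref{ThMain}) is that
{\it a finite measure $r$ is the response of a measure potential if
and only if $C_{2T}$ is positive definite in $L_2(0,2T)$ and each
$C_s$ is invertible in $L_1(0,s)$}. The potential is unique and depends
on $r$ in a locally Lipschitz way.

The $L_1$-condition follows from positivity if $r$ has no singular
continuous part, and also for a class of nonzero singular continuous
parts (Theorem \ref{ThPos}). So the criterion of \cite{BM} holds
unchanged for media with any summable family of interfaces, even a
dense one. In general the $L_1$-condition cannot be dropped.
Theorem \ref{ThEx} gives counterexamples built from the Cantor
measure and finds the exact size of $r$ at which they first appear.

\begin{convention}
Controls vanish for $t<0$. The convolution of two measures is written
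as their product, and a number $c$ is identified with $c\delta_0$,
where $\delta_t$ is the unit mass at $t$. Thus $|\lambda||\mu|$ is the
convolution of the variations of $\lambda$ and $\mu$.
\end{convention}

\subsubsection*{Comments}
$\bullet$\quad For a measure $r$ the operator $C_s-2$ need not be
compact, so the Fredholm arguments of \cite{BM,MP2} are unavailable.
We remove layers one after another, as in Schur's algorithm. The
difficulty is that the variation of the potential may become infinite
at a finite depth. Lemmas \ref{Lmaj} and \ref{Lfin} rule this out.
\smallskip

\noindent$\bullet$\quad Several devices are borrowed. The treatment of
atoms and the iterated integrals of sec \ref{secF} appear in spectral
form in \cite{Zeng}. Lemma \ref{Linv} is a formula of
Gohberg--Semencul type; cf.\ \cite{EG}. The counting in Lemma
\ref{Lmaj} follows Hulanicki \cite{Hul}; see \cite{Kur} for Wiener
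lemmas for difference operators. The last step of Lemma \ref{Lfin}
adapts Baxter's argument for polynomials orthogonal on the circle
\cite{Bax}; see \cite{AMO} for a recent account. The counterexample
uses the Wiener--Pitt phenomenon \cite{WP}, in the form given in
\cite[Ch.~5]{Rud}, and \v Sre\u\i der's generalized characters
\cite{Sre}. All of these are proved below in the form we need.
\smallskip

\noindent$\bullet$\quad As in \cite{BM}, only the self-adjoint
$2\times2$ system is treated. We do not decide whether the
$L_1$-condition for the single value $s=2T$ would suffice.

\section{Forward problem}\label{secF}
In this section we define solutions for a measure potential and
express them through two measures $A$ and $B$.

\subsection{Setup}
\subsubsection*{Measures}
Let $\M$ be the convolution algebra of finite complex Borel measures
on $\mathbb R$ with the total variation norm $\|\cdot\|$. It contains
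$L_1(\mathbb R)$ as a closed ideal. We write $\M(E)$ for the measures
carried by $E$, $P_E$ for restriction to $E$, and
$$
P_s:=P_{[0,s)},\qquad \tilde\mu(E):=\overline{\mu(-E)},\qquad
\hat\mu(k):=\int e^{ikt}\,d\mu(t).
$$
The discrete, continuous, singular continuous and singular parts of
$\mu$ are $\mu_{\rm d}$, $\mu_{\rm c}$, $\mu_{\rm sc}$ and
$\mu_{\rm sing}=\mu_{\rm d}+\mu_{\rm sc}$. Continuous measures form an
ideal, so $(\lambda\mu)_{\rm d}=\lambda_{\rm d}\mu_{\rm d}$.

Let $\M_+$ be the convolution algebra of measures on $[0,\infty)$ that
are finite on bounded sets. If $\mu\in\M_+$ and $\mu\{0\}=0$, then
$1-\mu$ is invertible in $\M_+$. Indeed, for each $b$ we have
$\int_{[0,b]}e^{-Nt}\,d|\mu|<1$ for large $N$, so $\sum\mu^n$
converges in variation on $[0,b]$. The same series shows that
$P_{2T}(1-\mu)^{-1}$ is a locally Lipschitz function of $P_{2T}\mu$.
All quotients of measures below are understood in $\M_+$.

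An {\it initial interval} is a subset of $(0,2T)$ of the form
$\varnothing$, $(0,s)$ or $(0,s]$.

\subsubsection*{Solutions}
Put $\nu=q-ip$ and $u=a\binom1i+b\binom1{-i}$. If $V$ is a function,
\eqref{D1} reads
$$
a_x+a_t=\bar\nu\, b,\qquad b_x-b_t=\nu\, a .
$$
At an atom we impose the usual rule $u(x+0,t)=e^{JV\{x\}}u(x-0,t)$.
It multiplies $\binom ab$ by
$$
\cosh|\nu\{x\}|\begin{pmatrix}1&\bar g_x\\ g_x&1\end{pmatrix},\qquad
g_x:=\frac{\nu\{x\}}{|\nu\{x\}|}\tanh|\nu\{x\}| .
$$
Accordingly, let $\gamma$ be the image of
$\nu_{\rm c}+\sum_x g_x\delta_x$ under $x\mapsto2x$. The map
$V\mapsto\gamma$ is a locally bi-Lipschitz bijection of the measure
potentials onto the open set
$$
\G:=\{\gamma\in\M(0,2T)\;|\;\;|\gamma\{s\}|<1\text{ for all }s\}.
$$
Write
$$
\binom{a(x,t)}{b(x,t)}=\Big(\prod_{y<x}\cosh|\nu\{y\}|\Big)
\binom{\alpha(2x,t-x)}{\beta(2x,t+x)} .
$$
Integration along the characteristics gives, for $0\le s<2T$,
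\begin{equation}\label{int}
\begin{aligned}
\alpha(s,\tau)&=\alpha(0,\tau)+\int_{(0,s)}\beta(\sigma,\tau+\sigma)\,
d\bar\gamma(\sigma), &&\tau<2T-s,\\
\beta(s,\tau)&=\beta(0,\tau)+\int_{(0,s)}\alpha(\sigma,\tau-\sigma)\,
d\gamma(\sigma), &&\tau<2T .
\end{aligned}
\end{equation}
For a measure potential, a {\it solution} of \eqref{D1} is by
definition a bounded Borel function $u$ on
$\{0\le x<T,\ t<2T-x\}$ satisfying \eqref{int}. The classical
solutions considered in \cite{BM} are solutions in this sense.

\begin{theorem}\label{ThF}
For a measure potential $V$ and a bounded Borel control $f$, problem
\eqref{D1}--\eqref{D3} has exactly one solution. It satisfies
$u_2(0,\cdot)=if+r*f$, where $r\in\M(0,2T)$ does not depend on $f$.
The map $V\mapsto r$ is locally Lipschitz in total variation.
\end{theorem}
The proof is given in sec \ref{secRep}.

\subsection{Transfer measures}
Let $\gamma\in\M(0,2T)$, with no restriction on its atoms. Put
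$F_0=1$. For $n\ge1$ restrict the $n$-fold product
$\gamma\otimes\bar\gamma\otimes\gamma\otimes\cdots$ to
$\{\sigma_1>\dots>\sigma_n\}$, and let $F_n[\gamma]$ be its image
under the map $\sigma_1-\sigma_2+\sigma_3-\cdots$. Then
$\|F_n\|\le\|\gamma\|^n/n!$. Define
$$
A=\sum_{n\ge0}F_{2n},\quad B=\sum_{n\ge0}F_{2n+1},\quad
D=\prod_\sigma\big(1-|\gamma\{\sigma\}|^2\big),\quad
\Phi[\gamma]=\frac BA .
$$
The alternating sum lies in $[\sigma_n,\sigma_1]$ for odd $n$ and in
$(0,\sigma_1)$ for even $n\ge2$. So if $\gamma$ is carried by an
interval $I$, then so is $B$; if $I$ is initial, so is $A-1$. In
particular $\Phi[\gamma]$ is well defined. For $\gamma\in\G$ we have
$0<D\le1$.

Changing one factor at a time shows that $F_n$ has Lipschitz constant
at most $(2R)^{n-1}/(n-1)!$ on the ball $\|\gamma\|\le R$. Hence $A$,
$B$ and $P_{2T}\Phi$ are locally Lipschitz in $\gamma$, and so is the
product $D$.

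Let $A_s,B_s,D_s$ correspond to $P_s\gamma$. Integrating over
$\sigma_1$ last gives the setwise identities
\begin{equation}\label{AB}
A_s=1+\int_{(0,s)}\delta_\sigma\tilde B_\sigma\,d\gamma(\sigma),\qquad
B_s=\int_{(0,s)}\delta_\sigma\tilde A_\sigma\,d\gamma(\sigma).
\end{equation}
The measure $\tilde A_\sigma-1$ is carried by $(-\infty,0)$.
Restricting the second identity to $K=[s',s)$, we therefore get
\begin{equation}\label{Bloc}
\|P_K(B_s-\gamma)\|\le|\gamma|(K)\,\sup_{\sigma\in K}
|A_\sigma|\big((0,s-s')\big).
\end{equation}

\begin{lemma}\label{Lcomp}
{\rm(a)} $A\tilde A-B\tilde B=D$.

{\rm(b)} Let $I$ be an initial interval, $I'=(0,\infty)\setminus I$,
$\gamma^0=P_I\gamma$ and $\gamma^1=P_{I'}\gamma$. Let $A^0,B^0,D^0$
correspond to $\gamma^0$. For $\lambda\in\M_+$ carried by $I'$ put
$$
\Psi(\lambda):=\frac{B^0+\lambda\tilde A^0}{A^0+\lambda\tilde B^0}.
$$
Then $\Phi[\gamma]=\Psi(\Phi[\gamma^1])$ and
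\begin{equation}\label{Psi}
\Psi(\lambda)-\Psi(\lambda')=\frac{D^0\,(\lambda-\lambda')}
{(A^0+\lambda\tilde B^0)(A^0+\lambda'\tilde B^0)}\,.
\end{equation}
In particular, $\Phi[\gamma]=\Phi[\gamma^0]$ on $I$.
\end{lemma}
\noindent$\square$\quad (a) Fix a real $k$. By \eqref{AB},
$\hat A_s(k)$ and $\hat B_s(k)$ are left continuous functions of $s$
of bounded variation, with
$d\hat A=e^{iks}\overline{\hat B}\,d\gamma$ and
$d\hat B=e^{iks}\overline{\hat A}\,d\gamma$. In the product rule for
$y(s)=|\hat A_s|^2-|\hat B_s|^2$ the terms linear in $\gamma$ cancel.
What remains is
$y(s)=1-\sum_{\sigma<s}|\gamma\{\sigma\}|^2y(\sigma)$, and iteration
gives $y(s)=D_s$.

(b) Split the domain $\{\sigma_1>\dots>\sigma_n\}$ according to the
number of variables lying in $I'$. With $A^1,B^1$ corresponding to
$\gamma^1$, this gives
$$
A=A^1A^0+B^1\tilde B^0,\qquad B=A^1B^0+B^1\tilde A^0 .
$$
The measure $\Phi[\gamma^1]$ is carried by $I'$. The measures
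$\lambda\tilde A^0$ and $\lambda\tilde B^0$ are carried by
$(0,\infty)$, because $I'-I\subset(0,\infty)$. So $\Psi$ is well
defined and $\Phi[\gamma]=\Psi(\Phi[\gamma^1])$. Formula \eqref{Psi}
follows from (a). For the last assertion take
$\lambda=\Phi[\gamma^1]$ and $\lambda'=0$. \quad$\blacksquare$

\begin{lemma}\label{LGL}
Let $\rho\in\M(0,2T)$ coincide with $\Phi[\gamma]$ on $(0,s)$. Then
\begin{equation}\label{GL}
\rho A_s-B_s\in\M[s,\infty),\qquad
\tilde A_s-\rho\tilde B_s-D_s\in\M(0,\infty).
\end{equation}
\end{lemma}
\noindent$\square$\quad By Lemma \ref{Lcomp}, the measure
$\kappa=\rho-B_s/A_s$ is carried by $[s,\infty)$, and
$$
\rho A_s-B_s=\kappa A_s,\qquad
\tilde A_s-\rho\tilde B_s=D_s/A_s-\kappa\tilde B_s .
$$
It remains to note that $\tilde B_s$ is carried by $(-s,0)$ and
$1/A_s-1$ by $(0,\infty)$. \quad$\blacksquare$

\subsection{Representation of solution}\label{secRep}
We prove Theorem \ref{ThF}. Put $\rho:=P_{2T}\Phi[\gamma]$. For given
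bounded Borel functions $\alpha_0=\alpha(0,\cdot)$ and
$\beta_0=\beta(0,\cdot)$, system \eqref{int} has exactly one bounded
solution, since the $n$-th power of its integral operator has norm at
most $\|\gamma\|^n/n!$. By \eqref{AB} this solution is
$$
\alpha(s,\cdot)=\tilde A_s*\alpha_0+\tilde B_s*\beta_0,\qquad
\beta(s,\cdot)=B_s*\alpha_0+A_s*\beta_0 .
$$

Condition \eqref{D2} says that $\alpha(s,\tau)=0$ for $\tau<0$ and
$\beta(s,\tau)=0$ for $\tau<s$. It forces $\alpha_0$ and $\beta_0$ to
vanish for $\tau<0$. By \eqref{GL} it also forces
$A_s*(\rho*\alpha_0+\beta_0)=0$ on $[0,s)$ for all $s<2T$, that is,
$\beta_0=-\rho*\alpha_0$. Conversely, for such $\alpha_0,\beta_0$ we
have
$$
\alpha(s,\cdot)=(\tilde A_s-\rho\tilde B_s)*\alpha_0,\qquad
\beta(s,\cdot)=(B_s-\rho A_s)*\alpha_0,
$$
and \eqref{GL} gives \eqref{D2}.

Condition \eqref{D3} becomes $(1-\rho)*\alpha_0=f$, which determines
$\alpha_0$. Finally $u_2(0,\cdot)=i(1+\rho)*\alpha_0=if+r*f$, where
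\begin{equation}\label{rrho}
r=ih,\qquad h=P_{2T}\frac{2\rho}{1-\rho},\qquad
\rho=P_{2T}\frac h{2+h}\,.
\end{equation}
These formulas define a locally bi-Lipschitz bijection
$r\leftrightarrow\rho$ of $\M(0,2T)$ onto itself. Theorem \ref{ThF} is
proved.

\section{Dynamical system}

\subsection{Response and connecting operators}
\subsubsection*{Truncated convolutions}
For $\mu\in\M$ let $\T_s(\mu)f:=P_s(\mu f)$. This operator is bounded
in $\M[0,s)$ and in each $L_p(0,s)\subset\M[0,s)$. In all these spaces
we write $\T_s(\mu)^*:=\T_s(\tilde\mu)$; in $L_2$ this is the adjoint.
The operator $\T_s(\mu)$ depends only on $P_{(-s,s)}\mu$. The map
$\T_s$ is multiplicative on $\M[0,\infty)$ and on $\M(-\infty,0]$. By
Fubini's theorem, every product $W$ of such operators satisfies,
setwise,
\begin{equation}\label{kern}
Wf=\int W\delta_y\,df(y),\qquad f\in\M[0,s).
\end{equation}

For $\mu\in\M[0,s]$ put $\mu^\#:=\delta_s\tilde\mu\in\M[0,s]$. If
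$\lambda,\mu\in\M[0,s]$, then
\begin{equation}\label{split}
\T_s(\tilde\mu\lambda)=\T_s(\mu)^*\,\T_s(\lambda)+
\T_s(\mu^\#)\,\T_s(\lambda^\#)^* .
\end{equation}
To see this, split $\lambda f$ into its parts on $[0,s)$ and on
$[s,2s)$. The second part equals $\delta_s\,\T_s(\lambda^\#)^*f$.

\subsubsection*{Connecting operator}
Let $r\in\M(0,2T)$ be arbitrary. From now on $h$ and $\rho$ are
related to $r$ by \eqref{rrho}. The response operator is
$R=i\,\T_{2T}(1+h)$, and \eqref{defC} reads
$$
C_s=2+\T_s(h+\tilde h),\qquad C_{2T}=-i(R-R^*).
$$
When $r$ is a function, the connecting operator of \cite{BM} is $2$
plus the integral operator in $L_2([0,T];\mathbb C^2)$ with the kernel
$$
\begin{pmatrix}
h(t-\tau)+\bar h(\tau-t)&-\bar h(2T-t-\tau)\\
-h(2T-t-\tau)&\bar h(t-\tau)+h(\tau-t)
\end{pmatrix}.
$$
Send $\binom{f_1}{f_2}$ to the function equal to $f_1(t)$ for $t<T$
and to $-f_2(2T-t)$ for $t>T$. This unitary map transforms that
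operator into $C_{2T}$. It transforms the block on controls supported
in $[T-\xi,T]$ into a translate of $C_{2\xi}$.

Put
$$
\Gamma_s:=\T_s(\rho),\qquad X_s:=1-\Gamma_s^*\Gamma_s .
$$
Since $(1+h)(1-\rho)=1+\rho$ on $[0,2T)$, we have
\begin{equation}\label{CX}
(1-\Gamma_s^*)\,C_s\,(1-\Gamma_s)=2X_s .
\end{equation}
The outer factors on the left are invertible in $\M[0,s)$ and in every
$L_p(0,s)$. So $C_s$ is invertible or bounded below in one of these
spaces exactly when $X_s$ is. Also, $C_s$ is positive definite in
$L_2$ exactly when $\|\Gamma_s\|_{L_2\to L_2}<1$. Here positive
definite means $C_s\ge c$ for some $c>0$.

If $\rho=\Phi[\gamma]$ on $(0,s)$, then \eqref{GL} gives the equations
of Gelfand--Levitan type
\begin{equation}\label{GL2}
\Gamma_sA_s=B_s,\qquad X_sA_s=D_s\delta_0 .
\end{equation}
For the second one, apply the involution $\mu\mapsto\tilde\mu$ to the
second relation in \eqref{GL} and restrict to $[0,s)$.

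\subsection{Inversion formula}
\begin{lemma}\label{Linv}
Let $r$ be the response of a measure potential, and let $0<s\le2T$.
Put
$$
Y_s:=\T_s(A_s)\,\T_s(A_s)^*-\T_s(B_s^\#)\,\T_s(B_s^\#)^* .
$$
Then $X_sY_s=D_s$ in $\M[0,s)$. The operator $C_s$ is invertible in
$L_1(0,s)$ and positive definite in $L_2(0,s)$.
\end{lemma}
\noindent$\square$\quad Omit the index $s$. Let
$\bA,\bB,\bA_1,\bB_1$ be the images of $A,B,A^\#,B^\#$ under $\T$.
These operators and $\Gamma$ commute with each other, and so do their
starred versions. By \eqref{GL}, with the second relation multiplied
by $\delta_s$,
$$
\bB=\Gamma\bA,\qquad \bA_1=\Gamma\bB_1,
$$
and likewise for the starred operators. In particular
$\bA_1^*\bA^*=\bB^*\bB_1^*$.

Apply \eqref{split} to the identities $\tilde AA-\tilde BB=D$ and
$\tilde AB^\#=\tilde BA^\#$. This gives
\begin{align*}
\bA^*X\bA&=\bA^*\bA-\bB^*\bB=D-\bA_1\bA_1^*+\bB_1\bB_1^*,\\
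\bA^*X\bB_1&=\bA^*\bB_1-\bB^*\bA_1=\bB_1\bA^*-\bA_1\bB^* .
\end{align*}
Multiply the first line by $\bA^*$ and the second by $\bB_1^*$ on the
right, and subtract. The result is $\bA^*XY=D\bA^*$. As $\bA^*$ is
invertible, $XY=D$.

In $L_2$ both $X$ and $Y$ are self-adjoint, so $YX=D$ there, and by
density also in $L_1$. Since $D>0$, the operator $X$ is invertible in
both spaces. Now replace $\gamma$ by $t\gamma$, $0\le t\le1$. We get a
norm continuous path of invertible self-adjoint operators in $L_2$
from the identity to $X$. Hence $X$ is positive definite. It remains
to use \eqref{CX}. \quad$\blacksquare$

\section{Inverse problem}

\subsection{Main result}
Call a closed subalgebra $\N\subset\M$, with or without unit, {\it
solid} if it is invariant under $\mu\mapsto\tilde\mu$ and contains
every finite measure absolutely continuous with respect to $|\mu|$
whenever $\mu\in\N$.

\begin{theorem}\label{ThMain}
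For $r\in\M(0,2T)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $r$ is the response of a measure potential $V$.
\item[(ii)] $C_{2T}$ is positive definite in $L_2(0,2T)$, and $C_s$ is
invertible in $L_1(0,s)$ for each $s\in(0,2T]$.
\item[(iii)] $C_{2T}$ is positive definite in $L_2(0,2T)$, and for
each $s\in(0,2T]$ there is $c_s>0$ such that
$\|C_sf\|_{L_1}\ge c_s\|f\|_{L_1}$ for all $f\in L_1(0,s)$.
\end{enumerate}
The responses form an open subset of $\M(0,2T)$. The map $V\mapsto r$
is a bijection onto this subset, locally Lipschitz together with its
inverse.

For every solid algebra $\N$ one has $r\in\N$ if and only if
$\gamma\in\N$. In particular, $V$ is discrete, continuous, absolutely
continuous, or free of a singular continuous part exactly when $r$ has
the same property.
\end{theorem}

No uniformity in $s$ is required in (ii) or (iii). The next two
theorems concern the role of the $L_1$-condition.

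\begin{theorem}\label{ThPos}
Let $r\in\M(0,2T)$, and let the convolution powers of $|r_{\rm sc}|$
satisfy
\begin{equation}\label{rad}
\lim_{n\to\infty}\big\|(|r_{\rm sc}|^n)_{\rm sing}\big\|^{1/n}=0 .
\end{equation}
Then $r$ is the response of a measure potential if and only if
$C_{2T}$ is positive definite in $L_2(0,2T)$.
\end{theorem}

Condition \eqref{rad} holds if $r_{\rm sc}=0$. It also holds if some
power of $|r_{\rm sc}|$ is absolutely continuous, for example if the
Fourier transform of $|r_{\rm sc}|$ is $O(|k|^{-\eps})$ for some
$\eps>0$.

\begin{theorem}\label{ThEx}
{\rm(a)} Every $r\in\M(0,2T)$ with $\|r\|\le1$ is the response of a
measure potential.

{\rm(b)} For every $\eps\in(0,1)$ there is a singular continuous
$r\in\M(0,2T)$ with
$$
\|r\|=1+\eps,\qquad \|C_{2T}-2\|_{L_2\to L_2}\le\eps,
$$
which is not the response of any measure potential.
\end{theorem}

Theorem \ref{ThMain} is proved in sec \ref{secSolve}, and Theorems
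\ref{ThPos} and \ref{ThEx} in sec \ref{secScope}. By \eqref{rrho}, the
IP amounts to finding $\gamma\in\G$ with $\Phi[\gamma]=\rho$ on
$(0,2T)$. We first prepare the tools for this equation.

\subsection{Estimates in the measure algebra}
Fix $\rho\in\M(0,2T)$. For an initial interval $I$, we say that
$\gamma$ {\it solves the IP on} $I$ if $\gamma\in\G\cap\M(I)$ and
$\Phi[\gamma]=\rho$ on $I$. By Lemma \ref{Lcomp}, the restriction of
such a $\gamma$ to a smaller initial interval solves the IP there.

\subsubsection*{Lemmas on layers}
\begin{lemma}\label{Lstrip}
Let $\gamma^0$ solve the IP on $I$, and let $A,B,D$ correspond to
$\gamma^0$. Put
\begin{equation}\label{rho1}
\kappa:=\rho-P_{2T}\Phi[\gamma^0],\qquad
\rho^1:=\frac{\kappa A^2}{D-\kappa A\tilde B}\,.
\end{equation}
Let $K$ be an interval or a point, disjoint from $I$, such that
$I\cup K$ is initial. Then for $\gamma^1\in\M(K)$
$$
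\Phi[\gamma^0+\gamma^1]=\rho\ \text{ on }I\cup K
\quad\Longleftrightarrow\quad
\Phi[\gamma^1]=\rho^1\ \text{ on }K .
$$
\end{lemma}
\noindent$\square$\quad The measure $\kappa$ is carried by $I'$. So
$\kappa A\tilde B$ is carried by $(0,\infty)$, and $\rho^1$ is well
defined and carried by $I'$. We have
$A+\rho^1\tilde B=DA/(D-\kappa A\tilde B)$. Hence \eqref{Psi} gives
$\Psi(\rho^1)-\Psi(0)=\kappa$, that is, $\Psi(\rho^1)=\rho$ on
$(0,2T)$. By Lemma \ref{Lcomp}, the difference
$\Phi[\gamma^0+\gamma^1]-\Psi(\rho^1)$ equals
$\Phi[\gamma^1]-\rho^1$ times an invertible element of $\M_+$. Such a
factor does not affect vanishing on $\{0\}\cup I\cup K$.
\quad$\blacksquare$
\smallskip

If $K$ is a point, then $\Phi[\gamma^1]=\gamma^1$. Layers of small
variation are handled by contraction.

\begin{lemma}\label{Lsmall}
Let $K\subset(0,2T)$ be an interval. On the ball $\|\gamma\|\le\frac14$
of $\M(K)$ the map $P_K\Phi$ is injective and
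$\|P_K\Phi[\gamma]\|\le\frac32\|\gamma\|$. Each $\lambda\in\M(K)$ with
$\|\lambda\|\le\frac18$ has a preimage in this ball. It is the limit
of the iteration
\begin{equation}\label{iter}
\gamma_0=0,\qquad \gamma_{j+1}=\lambda+\gamma_j-P_K\Phi[\gamma_j],
\end{equation}
and depends on $\lambda$ with Lipschitz constant $2$.
\end{lemma}
\noindent$\square$\quad Expand $\Phi=B\sum_j(1-A)^j$ into products of
the $F_n$. A product of total degree $n$ is the diagonal of a real
$n$-linear map of norm at most $1$. The number $b_n$ of such products
is given by
$$
\sum_n b_nx^n=\frac x{1-x^2}\Big(1-\frac{x^2}{1-x^2}\Big)^{-1}
=\frac x{1-2x^2}\,.
$$
The linear term is $\gamma$. So on the ball the map
$\gamma\mapsto P_K\Phi[\gamma]-\gamma$ has Lipschitz constant at most
$\sum_{n\ge2}nb_n4^{1-n}=\frac{23}{49}<\frac12$, and it vanishes at
$0$. All assertions follow from this and the contraction principle.
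\quad$\blacksquare$

\subsubsection*{A majorant independent of the depth}
In the next three lemmas we assume that $C_{2T}$ is positive definite,
that is,
\begin{equation}\label{theta}
\theta:=\|\Gamma_{2T}\|_{L_2\to L_2}<1 .
\end{equation}
We view a discrete measure as an element of the space
$\ell_2(\mathbb R)$ with the norm
$\|\mu\|_{\ell_2}^2=\sum_y|\mu\{y\}|^2$. Note that
$(\lambda\tilde\mu)\{0\}=(\lambda_{\rm d},\mu_{\rm d})_{\ell_2}$ for
all $\lambda,\mu\in\M$.

\begin{lemma}\label{Latoms}
For every discrete $\mu\in\M[0,2T)$ one has
$\|P_{2T}(\rho_{\rm d}\mu)\|_{\ell_2}\le\theta\|\mu\|_{\ell_2}$.
\end{lemma}
\noindent$\square$\quad Let $e_\eps=\eps^{-1/2}\mathbf 1_{(0,\eps)}$.
For each $\lambda\in\M$,
$$
(\lambda*e_\eps,e_\eps)_{L_2}=\int\big(1-|t|/\eps\big)_+\,d\lambda(t)
\to\lambda\{0\}\qquad(\eps\to0).
$$
Let $\mu,\mu'$ be carried by finite subsets of $[0,2T)$. For small
$\eps$ the functions $\mu*e_\eps$ and $\mu'*e_\eps$ lie in
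$L_2(0,2T)$, so
$$
|((\rho\mu)*e_\eps,\mu'*e_\eps)|\le
\theta\,\|\mu*e_\eps\|_{L_2}\|\mu'*e_\eps\|_{L_2}.
$$
In the limit,
$|(\rho_{\rm d}\mu,\mu')_{\ell_2}|\le
\theta\|\mu\|_{\ell_2}\|\mu'\|_{\ell_2}$. The claim follows by
density. \quad$\blacksquare$

\begin{lemma}\label{Lmaj}
There is a finite positive measure $m$ such that, with the continuous
measure
$$
w:=m\,\big(|\tilde\rho||\rho_{\rm c}|+|\tilde\rho_{\rm c}||\rho|\big),
$$
the inequality of measures
\begin{equation}\label{maj}
|f|\le m\,|X_sf|+w\,|f|
\end{equation}
holds for all $s\in(0,2T]$ and $f\in\M[0,s)$.
\end{lemma}
\noindent$\square$\quad Choose $\eps>0$ with $\theta+2\eps<1$. Write
$\rho_{\rm d}=\rho'+\rho''$, where $\rho'$ has finite support and
$\|\rho''\|\le\eps$. Let $S$ be a finite symmetric set containing $0$
and the support of $\rho'$, and let $N$ be its cardinality. Let
$\pi_n$ be the counting measure of the set of all sums of $2n$
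elements of $S$. Then $\|\pi_n\|\le(2n+1)^N$.

Put $Q=\T_s(\tilde\rho_{\rm d})\T_s(\rho_{\rm d})$. In each of the
$2n$ factors of $Q^n$ substitute $\rho_{\rm d}=\rho'+\rho''$, and
expand $\rho''$ into its atoms. This represents $Q^n$ as an absolutely
convergent linear combination of products $W$. Each $W$ consists of
some number $j$ of factors
$\T_s(\delta_{t_1}),\dots,\T_s(\delta_{t_j})$ and of $2n-j$ factors
equal to $\T_s(\rho')$ or $\T_s(\rho')^*$.

In $\ell_2[0,s)$ the factors of the first kind are contractions. Those
of the second kind have norm at most $\theta+\eps$ by Lemma
\ref{Latoms}. So every atom of $W\delta_y$ has modulus at most
$(\theta+\eps)^{2n-j}$. These atoms lie in
$y+t_1+\dots+t_j+\operatorname{supp}\pi_n$. Thus
$$
|W\delta_y|\le(\theta+\eps)^{2n-j}\,\pi_n\,\delta_{t_1}\cdots
\delta_{t_j}\delta_y .
$$
Summing with the moduli of the coefficients and using \eqref{kern}, we
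obtain
$$
|Q^nf|\le m_n|f|,\qquad
m_n:=\pi_n\,(\theta+\eps+|\rho''|)^n\,
(\theta+\eps+|\tilde\rho''|)^n .
$$
The measures $m_n$ do not depend on $s$, and
$\|m_n\|\le(2n+1)^N(\theta+2\eps)^{2n}$. Hence $m:=\sum_{n\ge0}m_n$ is
finite, $1-Q$ is invertible in $\M[0,s)$, and
$|(1-Q)^{-1}f|\le m|f|$. Now \eqref{maj} follows from
$$
(1-Q)f=X_sf+\T_s(\tilde\rho)\T_s(\rho_{\rm c})f+
\T_s(\tilde\rho_{\rm c})\T_s(\rho_{\rm d})f .\quad\blacksquare
$$

\subsubsection*{Finiteness of variation}
\begin{lemma}\label{Lfin}
Let $0<s\le2T$, and let $X_s$ be bounded below in $L_1(0,s)$. Let
$\gamma$ be a measure on $(0,s)$, not assumed finite near $s$, such
that $P_\sigma\gamma$ solves the IP on $(0,\sigma)$ for every
$\sigma<s$. Then $|\gamma|((0,s))<\infty$.
\end{lemma}
\noindent$\square$\quad{\bf 1.}\,\,\,The bound $\|X_sf\|\ge c\|f\|$
extends from $L_1(0,s)$ to $\M[0,s)$. Indeed, let
$j_\eps=\eps^{-1}\mathbf 1_{(0,\eps)}$. For any $\lambda\in\M$ we have
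$\|\lambda*j_\eps\|\to\|\lambda\|$ and
$$
\|P_s(\lambda*j_\eps)-(P_s\lambda)*j_\eps\|\le
|\lambda|\big((-\eps,0)\cup(s-\eps,s)\big)\to0 .
$$
For $f\in\M[0,s)$ put $f_\eps=P_s(f*j_\eps)$. It follows that
$\|f_\eps\|\to\|f\|$ and $\|X_sf_\eps-(X_sf)*j_\eps\|\to0$, which
proves the claim.
\smallskip

{\bf 2.}\,\,\,Put $\omega(\eta)=\sup_y w([y,y+\eta])$. Since $w$ is
finite and continuous, $\omega(\eta)\to0$ as $\eta\to0$. For
$\sigma<s$, relations \eqref{GL2} and \eqref{maj} at the depth
$\sigma$ give
\begin{equation}\label{Amaj}
|A_\sigma|\le m+w\,|A_\sigma| .
\end{equation}
The measure $\tilde\rho B_\sigma$ is carried by $(-\infty,\sigma)$, so
\eqref{GL2} also gives
$$
X_sA_\sigma=D_\sigma\delta_0-\Gamma_s^*P_{[\sigma,s)}(\rho A_\sigma).
$$
Estimating the last term by \eqref{Amaj}, we find
$$
c\|A_\sigma\|\le\|X_sA_\sigma\|\le
1+\|\rho\|^2\big(\|m\|+\omega(s-\sigma)\|A_\sigma\|\big).
$$
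Each $\|A_\sigma\|$ is finite. Hence there is a constant $M$ with
$\|A_\sigma\|\le M$ for all $\sigma$ close enough to $s$.
\smallskip

{\bf 3.}\,\,\,Using \eqref{Amaj} again, fix $\eta\in(0,s)$ so small
that for $s-\eta\le\sigma<s$ we have $\|A_\sigma\|\le M$ and
$$
|A_\sigma|((0,\eta))\le m((0,\eta))+\omega(\eta)M\le\tfrac12 .
$$
Let $K=[s-\eta,\sigma)$. By \eqref{Bloc},
$\|P_K(B_\sigma-\gamma)\|\le\frac12|\gamma|(K)$. Since $|\gamma|(K)$
is finite, this and \eqref{GL2} yield
$$
|\gamma|(K)\le2\|B_\sigma\|\le2\|\rho\|M .
$$
Let $\sigma\to s$. \quad$\blacksquare$

\subsection{Solving IP}\label{secSolve}
\subsubsection*{Uniqueness}
Let $\gamma$ and $\gamma'$ solve the IP on an initial interval $I$.
Every point of $\overline I$ has a punctured neighbourhood of
$(|\gamma|+|\gamma'|)$-measure at most $\frac14$. By compactness, $I$
splits into finitely many points and open intervals, each interval
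having measure at most $\frac14$. Go through these pieces from left to
right. If $\gamma=\gamma'$ to the left of a piece $K$, then
$\Phi[P_K\gamma]=\Phi[P_K\gamma']$ on $K$ by Lemma \ref{Lstrip}. So
$\gamma=\gamma'$ on $K$, trivially for a point and by Lemma
\ref{Lsmall} for an interval. Thus $\gamma=\gamma'$.

\subsubsection*{Determination of potential}
Let $r$ be a response. The potential is found as follows.
\smallskip

\noindent{\bf 1.}\,\,\,Compute $\rho$ by \eqref{rrho}. Start with
$s=0$.
\smallskip

\noindent{\bf 2.}\,\,\,With $\gamma$ known on $I=(0,s]$, compute
$\rho^1$ by \eqref{rho1}. Take the largest $s'\in(s,2T]$ with
$|\rho^1|((s,s'))\le\frac19$. Find $\gamma$ on $K=(s,s')$ by
\eqref{iter} with $\lambda=P_K\rho^1$.
\smallskip

\noindent{\bf 3.}\,\,\,If $s'=2T$, stop and pass from $\gamma$ to $V$.
Otherwise compute $\rho^1$ for $I=(0,s')$, put
$\gamma\{s'\}=\rho^1\{s'\}$, and return to step 2 with $s=s'$.
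\smallskip

By Lemmas \ref{Lstrip}, \ref{Lsmall} and uniqueness, each step
produces a part of the true $\gamma$. If $s'<2T$ in step 2, then
$|\rho^1|((s,s'])\ge\frac19$, and the same lemmas give
$|\gamma|((s,s'])\ge\frac2{27}$. So the procedure stops after at most
$1+14\|\gamma\|$ rounds.

Now keep the resulting partition and run the same steps for data close
to $r$. Each step is a locally Lipschitz function of the data and of
the preceding outputs, in the variation norm on $(0,2T)$. The strict
inequalities $\|P_K\rho^1\|<\frac18$ in step 2 and $|\rho^1\{s'\}|<1$
in step 3 therefore persist. So all data near $r$ are responses, and
their potentials depend on them in a Lipschitz way.

Let $\N$ be solid. Since
$|F_n[\gamma]|\le|\gamma||\tilde\gamma||\gamma|\cdots$ ($n$ factors),
$\gamma\in\N$ implies $A-1,B\in\N$. If
$\lambda,\mu\in\N\cap\M(0,\infty)$ and $c\ne0$, the Neumann series
shows that $P_{2T}\big(\lambda/(c+\mu)\big)\in\N$. Hence $\N$ is
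preserved by $P_{2T}\Phi$, by \eqref{rrho}, by \eqref{rho1} followed
by $P_K$, and by \eqref{iter}. This proves that $\gamma\in\N$ if and
only if $r\in\N$. The four classes named in Theorem \ref{ThMain} are
solid algebras, and $V$ belongs to one of them exactly when $\gamma$
does.

\subsubsection*{Characterization of data}
Of Theorem \ref{ThMain}, only the equivalence of (i)--(iii) is left.
\smallskip

\noindent{\bf Necessity.}\quad Lemma \ref{Linv} gives
(i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is obvious.
\smallskip

\noindent{\bf Sufficiency.}\quad{\bf 1.}\,\,\,Assume (iii). By
\eqref{CX}, condition \eqref{theta} holds and every $X_s$ is bounded
below in $L_1(0,s)$. Let $I$ be the union of all initial intervals on
which the IP is solvable. It is an initial interval, and we claim that
the IP is solvable on it. This is clear if $I$ is empty or contains
its right end. If $I=(0,s)$, then by uniqueness the solutions on
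$(0,\sigma)$, $\sigma<s$, are restrictions of one measure. That
measure is finite by Lemma \ref{Lfin}, and it solves the IP on $I$ by
Lemma \ref{Lcomp}. Denote the solution on $I$ by $\gamma^0$.
\smallskip

{\bf 2.}\,\,\,Suppose $I=(0,s]$ with $0\le s<2T$. For a short interval
$K=(s,s')$ we have $|\rho^1|(K)\le\frac18$. By Lemmas \ref{Lsmall} and
\ref{Lstrip} the IP is solvable on $I\cup K$. This contradicts the
definition of $I$.
\smallskip

{\bf 3.}\,\,\,Suppose $I=(0,s)$ with $0<s<2T$. Put $g=\rho^1\{s\}$ and
$\gamma=\gamma^0+g\delta_s$, and let $A,B,D$ correspond to $\gamma$.
By Lemma \ref{Lstrip}, $\Phi[\gamma]=\rho$ on $(0,s]$. Hence
$B=P_{[0,s]}(\rho A)$, and so
$B_{\rm d}=P_{[0,s]}(\rho_{\rm d}A_{\rm d})$. Take the atom at $0$ in
Lemma \ref{Lcomp}(a) and use Lemma \ref{Latoms}:
$$
D^0(1-|g|^2)=D=\|A_{\rm d}\|_{\ell_2}^2-\|B_{\rm d}\|_{\ell_2}^2
\ge(1-\theta^2)\|A_{\rm d}\|_{\ell_2}^2\ge1-\theta^2 .
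$$
Since $D^0>0$, we get $|g|<1$. So $\gamma$ solves the IP on $(0,s]$,
again a contradiction.
\smallskip

Therefore $I=(0,2T)$, and $r$ is the response of the potential
corresponding to $\gamma^0$. Theorem \ref{ThMain} is proved.

\subsection{Scope of the positivity criterion}\label{secScope}
\subsubsection*{Proof of Theorem \ref{ThPos}}
By Theorem \ref{ThMain} and \eqref{CX}, it suffices to show that
\eqref{rad} and \eqref{theta} make each $X_s$ bounded below in $L_1$.
\smallskip

{\bf 1.}\,\,\,The norm of the coset of $\mu$ in the commutative Banach
algebra $\M/L_1$ is $\|\mu_{\rm sing}\|$. Let $\mathcal R$ be the set
of all $\mu$ for which the coset of $|\mu|$ is quasinilpotent.
Quasinilpotent elements form a closed ideal, and
$\|(\mu^n)_{\rm sing}\|$ is monotone in $\mu\ge0$. So $\mathcal R$ is
a closed ideal of $\M$. It contains $L_1$ and is invariant under
$\mu\mapsto|\mu|$ and $\mu\mapsto\tilde\mu$. Consequently
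$\{\mu\,|\,\mu_{\rm c}\in\mathcal R\}$ is a solid algebra. By
\eqref{rad} it contains $r$, and hence $\rho$. So the measure $w$ of
Lemma \ref{Lmaj} belongs to $\mathcal R$.

Choose $n$ with $\|(w^n)_{\rm sing}\|<\frac12$. Truncating the density
of the absolutely continuous part, write $w^n=w'+w''$, where
$w',w''\ge0$, the measure $w'$ has a bounded density, and
$\|w''\|\le\frac12$.
\smallskip

{\bf 2.}\,\,\,By \eqref{theta}, $X_s$ is invertible in $L_2(0,s)$. Let
$g\in L_\infty(0,s)$ and $f=X_s^{-1}g$. Then
$\|f\|_{L_1}\le s(1-\theta^2)^{-1}\|g\|_{L_\infty}$. Applying
\eqref{maj} $n$ times, we get almost everywhere on $\mathbb R$
$$
|f|\le\sum_{j<n}(w^jm)*|g|+w'*|f|+w''*|f|\le
c\|g\|_{L_\infty}+w''*|f|,
$$
with $c$ independent of $g$. Iterate this inequality. Since
$(w'')^j*|f|\to0$ in $L_2$, we obtain
$\|f\|_{L_\infty}\le2c\|g\|_{L_\infty}$.

Thus $X_s^{-1}$ is bounded in $L_\infty$. As $X_s$ is self-adjoint,
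duality gives $\|f\|_{L_1}\le2c\|X_sf\|_{L_1}$ for all $f\in L_2(0,s)$,
and by density for all $f\in L_1(0,s)$. \quad$\blacksquare$
\smallskip

\noindent{\bf Remark.}\quad The characterization in \cite{BM} is
recovered as follows. A $C^1$ potential has a $C^1$ response by the
forward theory \cite[Theorem 1]{BM}. Conversely, let
$r\in C^1[0,2T]$, and let $C_{2T}$ be positive definite. Then
$\rho\in C^1$, and Theorems \ref{ThPos} and \ref{ThMain} give a
solution $\gamma$ with a density $g\in L_1$. Let $k_1(s,\cdot)$ and
$k_2(s,\cdot)$ be the densities of $A_s-1$ and $B_s$. By \eqref{GL2}
and \eqref{AB}, for $t\le s$,
\begin{align*}
k_2(s,t)&=\rho(t)+\int_0^t\rho(t-\tau)k_1(s,\tau)\,d\tau,\\
k_1(s,t)&=\int_t^s\overline{k_2(\sigma,\sigma-t)}\,g(\sigma)\,d\sigma .
\end{align*}
The map $s\mapsto k_1(s,\cdot)\in L_1$ is continuous, so $k_2$ is
continuous. Since $|A_\sigma|\le A[|\gamma|]$, estimate \eqref{Bloc}
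gives $g(s)=k_2(s,s)$ at every Lebesgue point of $g$. So $g$ is
continuous. The second formula now shows that $k_1$ and
$\partial_sk_1$ are continuous. The first one, with $t=s$, then gives
$g\in C^1$.

\subsubsection*{Proof of Theorem \ref{ThEx}{\rm(a)}}
Let $0<\|r\|\le1$; the case $r=0$ is trivial. The positive measure
$v=\frac12(|h|+|\tilde h|)$ has mass at most $1$ and charges
$(0,\infty)$. So for some $n$ its power $v^n$ charges $(2T,\infty)$,
and $v^n([-2T,2T])<1$. Since $|(\frac12C_s-1)^nf|\le P_s(v^n*|f|)$,
the operator $\frac12C_s-1$ has spectral radius less than $1$ in both
$L_1(0,s)$ and $L_2(0,s)$. Hence condition (ii) of Theorem
\ref{ThMain} holds. \quad$\blacksquare$

\subsubsection*{Proof of Theorem \ref{ThEx}{\rm(b)}}
{\bf 1.}\,\,\,Let $\chi$ be the Cantor measure, that is, the
distribution of $\sum_{j\ge1}\pm3^{-j}$ with independent equiprobable
signs. It is a continuous symmetric probability measure. Its power
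$\chi^n$ is the distribution of $t=\sum_jS_j3^{-j}$, where the $S_j$
are independent, identically distributed and integer valued. We have
$e^{2\pi i3^lt}=\exp\big(2\pi i\sum_jS_{l+j}3^{-j}\big)$. By the
ergodic theorem, for $\chi^n$-almost every $t$,
$$
\frac1N\sum_{l<N}e^{2\pi i3^lt}\to z^n,\qquad
z:=\prod_{j\ge1}\cos\frac{2\pi}{3^j},\quad 0<|z|<1 .
$$
For Lebesgue-almost every $t$ the limit is $0$. So the measures
$\chi^n$, $n\ge0$, are singular and mutually singular. The same holds
for every dilation of $\chi$.
\smallskip

{\bf 2.}\,\,\,Choose $n$ with $(1+\eps)2^{1-n}\le\eps$. Choose
$0<2\eta<t_0<T$ such that
\begin{equation}\label{choice}
(1+\eps)\Big(1-\frac{t_0+\eta}{2T}\Big)\cos\frac{\pi\eta}{t_0}>1 .
\end{equation}
Rescale $\chi$ so that the measure
$$
\mu:=\chi^4\Big(\frac{1-\chi^2}2\Big)^n
$$
is carried by $[-\eta,\eta]$. It is real, symmetric and singular
continuous, and $\|\mu\|=1$ by step 1. Since $-1\le\hat\chi\le1$, we
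have $|\hat\mu|\le2^{-n}$. Put
$$
h:=-(1+\eps)\,\delta_{t_0}\mu,\qquad r:=ih .
$$
Then $r\in\M(0,2T)$ and $\|r\|=1+\eps$. By Plancherel's theorem,
$\|C_{2T}-2\|_{L_2\to L_2}\le2\sup|\hat h|\le\eps$.
\smallskip

{\bf 3.}\,\,\,By step 1, $\|(1-\chi^2)^j\|=2^j$ for all $j$. The
spectral radius formula gives a multiplicative linear functional
$\varphi$ on $\M$ with $|1-\varphi(\chi)^2|=2$. As
$|\varphi(\chi)|\le1$, this means $\varphi(\chi)^2=-1$. Hence
$\varphi(\mu)=1$.

For $\lambda\in\M$ define $\lambda^\varphi(E):=\varphi(P_E\lambda)$.
This is a measure, $|\lambda^\varphi|\le|\lambda|$, and the linear map
$\lambda\mapsto\lambda^\varphi$ commutes with all $P_E$. The Fourier
transform of $\lambda^\varphi$ at $k$ is the value of $\varphi$ on the
measure $e^{ikt}d\lambda(t)$. Multiplication by $e^{ikt}$ respects
convolution, so
$(\lambda_1\lambda_2)^\varphi=\lambda_1^\varphi\lambda_2^\varphi$.
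Therefore
\begin{equation}\label{twist}
\big(\T_s(\lambda)f\big)^\varphi=\T_s(\lambda^\varphi)f^\varphi .
\end{equation}
Also $\delta_y^\varphi=\varphi(\delta_y)\delta_y$, where
$|\varphi(\delta_y)|=1$ and
$\varphi(\delta_{-y})=\overline{\varphi(\delta_y)}$.

The measure $\mu^\varphi$ has total mass $1$ and is dominated by the
probability measure $|\mu|$. So $\mu^\varphi=|\mu|$. With
$\zeta=\varphi(\delta_{t_0})$ we get
$$
(h+\tilde h)^\varphi=-v,\qquad
v:=(1+\eps)(\zeta\delta_{t_0}+\bar\zeta\delta_{-t_0})\,|\mu|=\tilde v .
$$

{\bf 4.}\,\,\,Suppose that $r$ is the response of a measure potential.
By Lemma \ref{Linv} and \eqref{CX}, $C_sG_s=1$ in $\M[0,s)$, where
$$
G_s=(2D_s)^{-1}(1-\Gamma_s)Y_s(1-\Gamma_s^*)
$$
is a finite linear combination of products of operators
$\T_s(\lambda)$. Let $G_s^\varphi$ be obtained by replacing each such
$\lambda$ with $\lambda^\varphi$. Applying \eqref{twist} to the
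equality $C_sG_s\delta_y=\delta_y$ and cancelling $\varphi(\delta_y)$,
we get
$$
(2-\T_s(v))\,G_s^\varphi\delta_y=\delta_y,\qquad 0\le y<s .
$$
By \eqref{kern}, $(2-\T_s(v))G_s^\varphi=1$ in $L_2(0,s)$. A
surjective self-adjoint operator is invertible. So the number $2$ is
not in the spectrum of any of the self-adjoint operators
$$
U_sf:=P_s(v*P_sf)\quad\text{in }L_2(\mathbb R),\qquad 0\le s\le2T .
$$

{\bf 5.}\,\,\,For an interval $K$ the Cauchy--Schwarz inequality gives
$$
\|P_K(v*f)\|_{L_2}^2\le\|v\|\,\sup_y|v|(K-y)\;\|f\|_{L_2}^2 .
$$
Since $v$ is continuous, this bound and its adjoint show that $U_s$ is
norm continuous in $s$. So the top of its spectrum is continuous. It
equals $0$ at $s=0$ and never equals $2$. Hence $U_{2T}\le2$.

Now choose $k$ with $e^{ikt_0}=\zeta$ and $|k|\le\pi/t_0$, and let
$f(t)=e^{ikt}\mathbf 1_{(0,2T)}(t)$. By \eqref{choice},
\begin{align*}
(U_{2T}f,f)&=\int e^{-ikt}(2T-|t|)\,dv(t)\\
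&=2(1+\eps)\int(2T-t_0-t)\cos kt\;d|\mu|(t)>4T=2\|f\|_{L_2}^2 .
\end{align*}
This contradiction shows that $r$ is not a response.
\quad$\blacksquare$

\begin{thebibliography}{99}

\bibitem{AMO} M.~Alexis, G.~Mnatsakanyan, K.~Oganesyan, {\it
Quantitative possibilities for Baxter's theorem in nonlinear Fourier
analysis}, arXiv:2610.01711.

\bibitem{And} L.-E.~Andersson, {\it Inverse eigenvalue problems with
discontinuous coefficients}, Inverse Problems {\bf 4} (1988),
353--397.

\bibitem{Bax} G.~Baxter, {\it A convergence equivalence related to
polynomials orthogonal on the unit circle}, Trans. Amer. Math. Soc.
{\bf 99} (1961), 471--487.

\bibitem{BM} M.~I.~Belishev, V.~S.~Mikhailov, {\it Inverse problem for
one-dimensional dynamical Dirac system (BC-method)}, Inverse Problems
{\bf 30} (2014), 125013; posted on arXiv in May 2025.

\bibitem{BR} R.~V.~Bessonov, R.~V.~Romanov, {\it An inverse problem
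for weighted Paley--Wiener spaces}, Inverse Problems {\bf 32} (2016),
115007.

\bibitem{Den} S.~A.~Denisov, {\it Continuous analogs of polynomials
orthogonal on the unit circle and Krein systems}, Int. Math. Res.
Surveys (2006), Art. ID 54517.

\bibitem{EG} R.~L.~Ellis, I.~Gohberg, {\it Orthogonal Systems and
Convolution Operators}, Birkh\"auser, Basel, 2003.

\bibitem{Gib} P.~C.~Gibson, {\it The purely singular 1-D acoustic
reflection problem}, arXiv:1206.2695.

\bibitem{Hul} A.~Hulanicki, {\it On the spectral radius of hermitian
elements in group algebras}, Pacific J. Math. {\bf 18} (1966),
277--287.

\bibitem{Kur} V.~G.~Kurbatov, {\it Functional Differential Operators
and Equations}, Kluwer, Dordrecht, 1999.

\bibitem{MaPo} N.~Makarov, A.~Poltoratski, {\it Etudes for the inverse
spectral problem}, J. London Math. Soc. {\bf 108} (2023), 916--977.

\bibitem{MP1} Ya.~V.~Mykytyuk, D.~V.~Puyda, {\it Inverse spectral
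problems for Dirac operators on a finite interval}, J. Math. Anal.
Appl. {\bf 386} (2012), 177--194.

\bibitem{MP2} Ya.~V.~Mykytyuk, D.~V.~Puyda, {\it On the accelerants of
non-self-adjoint Dirac operators}, arXiv:1410.3210.

\bibitem{Rud} W.~Rudin, {\it Fourier Analysis on Groups},
Interscience, New York, 1962.

\bibitem{Sakh} A.~L.~Sakhnovich, {\it Dynamical and spectral Dirac
systems: response function and inverse problems}, arXiv:1507.00032.

\bibitem{Sre} Yu.~A.~\v Sre\u\i der, {\it The structure of maximal
ideals in rings of measures with convolution}, Mat. Sbornik {\bf 27}
(1950), 297--318.

\bibitem{WP} N.~Wiener, H.~R.~Pitt, {\it On absolutely convergent
Fourier--Stieltjes transforms}, Duke Math. J. {\bf 4} (1938),
420--436.

\bibitem{Zeng} J.~Zeng, {\it Gelfand--Levitan condition for Dirac
operators}, arXiv:2508.09002.

\end{thebibliography}

\noindent{\bf Key words:} dynamical Dirac system, measure potential,
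connecting operator, solvability of inverse problem, Wiener--Pitt
phenomenon.

\noindent{\bf MSC:}\,\,\,35R30, 34A55, 34L40, 43A10, 47B35.

\end{document}
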